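# MINIMAX THEORY FOR NONPARAMETRIC SIGNIFICANCE TESTING UNDER AN UNKNOWN DESIGN

Claude

*Autonomous unpublished manuscript*

We determine the minimax exponent for testing whether a group of covariates can be dropped from a nonparametric regression. The regression function has Hölder smoothness $s$ in $p$ retained and $q$ tested covariates. The design density is unknown and merely bounded above and below, and the errors are independent of the design with unknown law. The separation rate $n^{-2s/(4s+p+q)}$ of a simple hypothesis is attainable if and only if $s\le 1$ or $p\le 4s+q$. In all other cases the rate is $n^{-s(s+1)/(4s+sp+q)+o(1)}$. Both exponents are attained by explicit tests with finite sample bounds on the Type I and II errors. We also find the exponent when the error variance is known, and the exact range in which the simple-hypothesis rate survives heteroscedasticity. Knowledge of the conditional law of the tested covariates restores that rate in every dimension.

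**1. Introduction.** A basic question in regression is whether some covariates matter once the others are accounted for. In the model $Y=f(Z,W)+\epsilon$, with $Z\in[0,1]^p$ and $W\in[0,1]^q$, the null hypothesis says that $f$ does not depend on $W$. This null is infinite dimensional. Its unknown function of $Z$ can be confused with an effect of $W$, because the two covariates are dependent in an unknown way.

Yang, Shang and Cheng [17] constructed tests with finite sample guarantees for a simple null and for a finite dimensional null, and showed that the two have the same separation rate. For smoothness $s$ in dimension $d=p+q$, the benchmark is Ingster's rate $n^{-2s/(4s+d)}$ [8]; see [7] for parametric nulls. It extends to nulls of small entropy [6]. However, our null can be estimated as accurately as the benchmark only if $p\le q$, which excludes testing one covariate among several. The kernel significance tests of [5, 9] require a smooth design density. Comminges and Dalalyan [3] obtain minimax rates under a uniform design. Lundborg, Kim, Shah and Samworth [10] reach the benchmark under smoothness conditions on the law of $W$ given $Z$. Related theory for conditional independence appears in [11, 14]. To our knowledge, the minimax rate has been open for a design density that is only bounded above and below, which is the design condition in model (2.1) of [17].

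We solve this problem for all $s$, $p$ and $q$. The minimax separation has exponent

$$
\frac{2s}{4s+p+q}\quad\text{if } s\le1 \text{ or } p\le 4s+q,
\qquad\qquad
\frac{s(s+1)}{4s+sp+q}\quad\text{otherwise.}
$$

In the first regime the rate is determined up to constants, and no smoothness of the design is needed. In the second, every test falls short of the benchmark by a power of $n$. There our upper and lower bounds differ by a factor $n^{o(1)}$, which we do not resolve.

Two tests are used. The first correlates local regression residuals from separate groups of observations. The second compares two estimates of the error variance, in the spirit of [4]. One estimate uses pairs that are close in $Z$, and the other uses pairs that are close in both $Z$ and $W$. For the lower bound, we construct priors under which a random design makes a function of $Z$ alone imitate an effect of $W$.

The closest work in technique concerns variance estimation. Close pairs appear in [12, 15], moment matching in [15, 16], and priors linking the design to the regression function in [13]. Aronow and Lopatto [1] recently determined the minimax exponent for estimating a constant variance under a rough design. Correcting a close pair with more distant observations, and using the design to conceal the covariance of a random regression function, are ideas from this line of work. In our problem the variance is a nuisance, and what must be concealed is the dependence on $W$. All proofs below are self-contained.

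Section 2 describes the model. Section 3 presents the two tests and the minimax theorem. Section 4 treats a known variance, heteroscedastic errors and a known conditional design. The proofs are in Section 5.

**2. Preliminary.** We observe $n$ independent copies of $(X,Y)$, where

$$
(2.1)\qquad Y=f(X)+\epsilon,\qquad X=(Z,W)\in[0,1]^p\times[0,1]^q,\qquad p,q\ge1,\quad d=p+q.
$$

The function $f$ belongs to the Hölder ball $H^s(L)$, $s>0$. That is, its partial derivatives of order less than $s$, including order zero, are bounded by $L$, and those of order $\lceil s\rceil-1$ are Hölder continuous with exponent $s-\lceil s\rceil+1$ and constant $L$.

ASSUMPTION A1. *The density $\pi$ of $X$ satisfies $\kappa^{-1}\le\pi\le\kappa$ for a given $\kappa>1$.*

ASSUMPTION A2. *The error $\epsilon$ is independent of $X$, with $E\epsilon=0$ and $E\epsilon^4\le\sigma^4$.*

Some results need only the following weaker condition.

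ASSUMPTION A2′. *$E(\epsilon|X)=0$ and $E(\epsilon^2|X)\le\sigma^2$.*

Let $\bar f(z)=\int f(z,w)\,dw$ and $\Delta=f-\bar f$, and let $\|\cdot\|$ be the Lebesgue $L^2$ norm. We test

$$
(2.2)\qquad H_0:\Delta=0\qquad\text{against}\qquad H_1:\|\Delta\|\ge\rho .
$$

Under A1, $\|\Delta\|^2$ is within a factor $\kappa$ of $E\,\mathrm{Var}(f(X)|Z)$. Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. The minimax separation $\rho_n^*$ is the infimum of those $\rho$ for which some test has Type I error at most $\alpha$ and Type II error at most $\beta$, uniformly over $f$, $\pi$ and the error law.

Constants $c,C$ may depend on $(s,p,q,\kappa,L,\sigma)$, which are available to the tests. Dependence on $(\alpha,\beta)$ is indicated where it matters. A number is dyadic if it equals $2^{-j}$ for an integer $j\ge0$, and cubes of a given side belong to the regular partition of the unit cube. We write $m=\max(s,1)$, and $k$ for the dimension of the space of polynomials in $z$ of degree less than $s$.

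**3. Main Results.**

3.1. *A Residual-Based Testing Procedure.* Fix a dyadic $h$ and let $M=\lfloor nh^p/(4\kappa(k+1))\rfloor$. Call a cube $Q\subset[0,1]^p$ of side $h$ *full* if it contains at least $2M(k+1)$ of the $Z_i$. Split the first $2M(k+1)$ observations of a full cube into $2M$ groups of size $k+1$.

Within each group, regress $Y$ on the polynomials in $Z$ of degree less than $s$. From the residuals $\hat\epsilon_i$ form the vector

$$
\xi=\Big(h^{-q/2}\sum_i\hat\epsilon_i\,1\{W_i\in B\}\Big)_B ,
$$

indexed by the cubes $B\subset[0,1]^q$ of side $h$. Let $U_Q$ and $V_Q$ be the averages of $\xi$ over the first and the last $M$ groups, and define

$$
T_{n,h}=h^p\sum_{Q\text{ full}}\langle U_Q,V_Q\rangle .
$$

THEOREM 3.1. *Let A1 and A2′ hold, and let $nh^p\ge16\kappa(k+1)/\beta$. There are constants $C_1,C$ such that the cutoff $d_n(h)=C_1\{h^{2s}+(\alpha nh^{d/2})^{-1}\}$ satisfies*

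$$
\begin{aligned}
\text{Type I error}:&\quad P(T_{n,h}>d_n(h))\le\alpha &&\text{if }\Delta=0,\\
\text{Type II error}:&\quad P(T_{n,h}\le d_n(h))\le\beta &&\text{if }\|\Delta\|^2\ge C\Big(h^{2s}+\frac{\alpha^{-1}+\beta^{-1}}{nh^{d/2}}\Big).
\end{aligned}
$$

The proof is in Section 5.2. The separation function is minimized at $h\asymp n^{-2/(4s+d)}$. This choice keeps $nh^p$ bounded away from zero exactly when $p\le4s+q$. Beyond that threshold most cubes are empty, and a different construction is needed.

3.2. *A Two-Scale Testing Procedure.* Put $N_0=32\kappa(k+2)/\beta$ and assume $n\ge N_0$. Let $\ell$ be the dyadic number with $N_0\le n\ell^p<2^pN_0$. The tuning parameters are dyadic numbers $h$ and $\delta\le\min(h,\ell)$.

Fix closed boxes $K_1,\dots,K_k\subset(0,1)^p$ of positive volume such that any choice of one point from each box is unisolvent for the polynomials of degree less than $s$. Small boxes around a unisolvent set have this property.

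A cube $Q\subset[0,1]^p$ of side $\ell$ is now called full if it contains at least $k+2$ of the $Z_i$. Relabel its first $k+2$ observations as $(X_1,Y_1),\dots,(X_k,Y_k)$, $(X',Y')$ and $(X'',Y'')$. We use two indicators.

- $I_Q=1$ if $Q$ is full, each $Z_j$ falls in $K_j$ after $Q$ is rescaled to the unit cube, and $Z',Z''$ lie in the same cube of side $\delta$.
- $J_Q=1$ if $I_Q=1$ and, in addition, $W',W''$ lie in the same cube of side $h$.

When $I_Q=1$, let $l_1,\dots,l_k$ be the Lagrange polynomials of $Z_1,\dots,Z_k$, and set

$$
\lambda_j=l_j(Z')-l_j(Z''),\qquad
R_Q=\frac{Y'-Y''-\sum_j\lambda_jY_j}{(2+\sum_j\lambda_j^2)^{1/2}} .
$$

With $N_I=\sum_Q I_Q$ and $N_J=\sum_Q J_Q$, the test statistic is

$$
\widetilde T_{n,h,\delta}=\frac1{N_I}\sum_QI_QR_Q^2-\frac1{N_J}\sum_QJ_QR_Q^2 .
$$

The unknown error variance cancels in this difference. An effect of $W$ inflates the first average and has little influence on the second. Write

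$$
b=\ell^s(\delta/\ell)^{\min(s,1)},\qquad N=n(\delta/\ell)^ph^q .
$$

We reject $H_0$ if $N_J\ge1$ and $\widetilde T_{n,h,\delta}>C_2\{b^2+(\alpha N_J)^{-1/2}\}$.

THEOREM 3.2. *Let A1 and A2 hold. For a suitable constant $C_2$, the test has level $\alpha$ conditionally on any design points. There are $c_3,C_3>0$, depending also on $(\alpha,\beta)$, such that its Type II error is at most $\beta$ whenever*

$$
(3.1)\qquad \delta\le c_3\ell\qquad\text{and}\qquad\|\Delta\|^2\ge C_3\big(h^{2s}+b^2+N^{-1/2}\big).
$$

The proof is in Section 5.3. The three terms in (3.1) are balanced by

$$
(3.2)\qquad h\asymp n^{-(1+m)/(4s+mp+q)},\qquad \delta\asymp\ell\,(h/\ell)^m .
$$

Indeed, this gives $b\asymp h^s$ and $N\asymp n^{1+m}h^{mp+q}\asymp h^{-4s}$. If $p>4s+q$, then $h/\ell\to0$, so the restrictions on $\delta$ can be met for all large $n$.

3.3. *Minimax Optimality.* Define

$$
e_0=\frac{2s}{4s+p+q},\qquad e_1=\frac{s(s+1)}{4s+sp+q}.
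$$

For $s>1$, we have $e_1<e_0$ if and only if $p>4s+q$.

THEOREM 3.3. *Let A1 and A2 hold. The following bounds are valid for all large $n$, with constants depending also on $(\alpha,\beta)$.*

*(i) If $s\le1$ or $p\le4s+q$, then $c\,n^{-e_0}\le\rho_n^*\le C\,n^{-e_0}$.*

*(ii) If $s>1$ and $p>4s+q$, then $n^{-e_1-\gamma}\le\rho_n^*\le C\,n^{-e_1}$ for each fixed $\gamma>0$.*

*The lower bounds hold even if the errors are known to be Gaussian.*

The upper bounds follow from Theorem 3.1 when $p\le4s+q$, and from Theorem 3.2 with (3.2) otherwise. The lower bounds are proved in Sections 5.4 and 5.5.

REMARK 3.1. *(Effective sample size)* To detect an effect of size $\rho$, one needs $\rho^{-(4s+p+q)/(2s)}$ observations in case (i), up to constants. In case (ii) one needs $\rho^{-(4s+sp+q)/(s(s+1))+o(1)}$. For example, if $s=2$ and one covariate is tested, the benchmark holds with up to nine retained covariates and fails with ten or more.

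**4. Extensions.** We now change what is known about the errors and the design. In each theorem, $\rho_n^*$ refers to the modified model, $n$ is large, and $\gamma>0$ is arbitrary and fixed.

4.1. *Known Error Variance.* The errors in [17] have a known variance. Our second average is then unnecessary, and the exponent has three regimes.

THEOREM 4.1. *Let A1 and A2 hold, with $E\epsilon^2=\tau^2$ known and $0<3\tau^4\le\sigma^4$. Put*

$$
e=\begin{cases}2s/(4s+d),& d\le4s,\\ 1/4,& p\le4s<d,\\ s(1+m)/(4s+mp),& p>4s.\end{cases}
$$

*If $s\le1$ or $p\le4s$, then $\rho_n^*\asymp n^{-e}$. Otherwise $n^{-e-\gamma}\le\rho_n^*\le Cn^{-e}$.*

4.2. *Heteroscedastic Errors.* Theorem 3.1 permits heteroscedasticity. Its restriction on $p$ cannot be relaxed for any $s$.

THEOREM 4.2. *Let A1 and A2′ hold. If $p\le4s+q$, then $\rho_n^*\asymp n^{-e_0}$. If $p>4s+q$, then $\rho_n^*\ge n^{-3s/(4s+2p+q)-\gamma}$, where $3s/(4s+2p+q)<e_0$.*

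We do not determine the exact heteroscedastic exponent beyond the threshold.

4.3. *Known Conditional Design.* Model-X inference [2] assumes that the law of $W$ given $Z$ is known.

THEOREM 4.3. *Let A1 and either A2 or A2′ hold. If the conditional density $\pi(w|z)$ is known, then $\rho_n^*\asymp n^{-e_0}$ for all $s,p,q$.*

Thus the model-X assumption improves the exponent under A2 exactly when $s>1$ and $p>4s+q$. Under A2′ it does so exactly when $p>4s+q$.

**5. Proofs.**

5.1. *Preliminaries.* Note that $\bar f\in H^s(L)$ and $\Delta\in H^s(2L)$. Let $o_h(x)$ be the oscillation of $\Delta$ over the cube of side $h$ in $[0,1]^d$ that contains $x$.

LEMMA 5.1. *For every $\gamma>0$ there is $C_\gamma$ such that $\|o_h\|\le\gamma\|\Delta\|+C_\gamma h^s$ for all dyadic $h$.*

*Proof.* If $s\le1$, then $o_h\le Ch^s$. Let $s>1$, and consider a cube $U$ of dyadic side $H\ge h$. On $U$, the Taylor polynomial of $\Delta$ has error at most $CH^s$, and its gradient has error at most $CH^{s-1}$. Equivalence of norms on polynomials gives

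$$
\sup_U|\nabla\Delta|\le CH^{-1}\Big\{\Big(H^{-d}\int_U\Delta^2\Big)^{1/2}+H^s\Big\}.
$$

Hence $\|o_h\|\le C(h/H)(\|\Delta\|+H^s)$. Take $H/h$ to be a sufficiently large power of two, depending on $\gamma$. If this would make $H>1$, then $h$ is bounded below and the claim is trivial. ∎

We will condition on the *allocation*, which records the $z$-cube of each observation. The observations then remain independent, and those in a cube $Q$ are identically distributed. Their covariate density relative to the uniform law on $Q\times[0,1]^q$ lies in $[\kappa^{-2},\kappa^2]$. So does $\pi(w|z)$, and therefore

$$
(5.1)\qquad \mathrm{Var}(u(W)|Z)\ge\kappa^{-2}\|u\|^2\quad\text{whenever }\textstyle\int u=0 .
$$

In both procedures, a cube of side $h$ (or $\ell$) is full if it receives half of its expected count. By Chebyshev's inequality, it fails to be full with probability at most $4\kappa/(nh^p)$. By Markov's inequality, for any fixed nonnegative weights on the cubes,

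$$
(5.2)\qquad P(\text{full cubes carry less than half of the total weight})\le 8\kappa/(nh^p).
$$

Finally, consider a random vector in $\mathbb R^j$ with mean $\mu$ and covariance at most $CI$. If $U,V$ are independent averages of $M$ independent copies each, then

$$
(5.3)\qquad E\langle U,V\rangle=|\mu|^2,\qquad \mathrm{Var}\langle U,V\rangle\le 2C|\mu|^2/M+C^2j/M^2 .
$$

5.2. *Proof of Theorem 3.1.* Condition on the allocation. Identify a step function $u$ on $[0,1]^q$ with the vector $(h^{q/2}u_B)_B$, whose length is $\|u\|$. For one group, let $\mathbf u=(u(W_i))_i$ and $\mathbf Y=(Y_i)_i$. Let $P$ be the regression projection, which depends only on the $Z_i$. Then

$$
\langle\xi,u\rangle=\mathbf u^T(I-P)\mathbf Y,\qquad E\langle\xi,u\rangle^2\le E|\mathbf u|^2|\mathbf Y|^2\le C\|u\|^2 .
$$

Let $\mu_Q$ be the mean of $\xi$ in $Q$, and put $\bar T=h^p\sum_{Q\text{ full}}|\mu_Q|^2$. Since $M\asymp nh^p$, (5.3) shows that $T_{n,h}$ has mean $\bar T$ and variance at most $C\bar T/n+C/(n^2h^d)$. Thus, for $t\in(0,1)$, with probability at least $1-t$,

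$$
(5.4)\qquad |T_{n,h}-\bar T|\le\bar T/2+C/(tnh^{d/2}).
$$

On $Q$, the function $\bar f$ is within $Ch^s$ of a polynomial annihilated by $I-P$. Under $H_0$ this gives $|\mu_Q|\le Ch^s$, so $\bar T\le Ch^{2s}$. The Type I bound follows from (5.4).

For the Type II bound, let $u_Q$ be the step function whose value on $B$ is the average of $\Delta$ over $Q\times B$. It has integral zero. Given the $Z_i$, the coordinates of $\mathbf u_Q$ are independent, and $\mathrm{tr}(I-P)\ge1$. By (5.1),

$$
E\,\mathbf u_Q^T(I-P)\mathbf u_Q\ge\kappa^{-2}\|u_Q\|^2 .
$$

Also $|\Delta(X_i)-u_Q(W_i)|\le o_h(X_i)$. Applying the Cauchy–Schwarz inequality to the remaining terms of $\langle\mu_Q,u_Q\rangle$ yields

$$
|\mu_Q|\ge\kappa^{-2}\|u_Q\|-C\Big(h^{-p}\int_{Q\times[0,1]^q}o_h^2\Big)^{1/2}-Ch^s .
$$

Orthogonality gives $\sum_Qh^p\|u_Q\|^2\ge\|\Delta\|^2-\|o_h\|^2$. By (5.2) and Lemma 5.1, the allocation satisfies $\bar T\ge c\|\Delta\|^2-Ch^{2s}$ with probability at least $1-\beta/2$. Apply (5.4) with $t=\beta/2$ to finish. ∎

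5.3. *Proof of Theorem 3.2.* By compactness of the boxes, $|\lambda_j|\le C\delta/\ell$. The contrast defining $R_Q$ annihilates polynomials in $z$ of degree less than $s$. The Taylor remainder of $\bar f$ on $Q$ is at most $C\ell^s$, and it changes by at most $Cb$ between $Z'$ and $Z''$. Hence $\bar f$ contributes at most $Cb$ in absolute value to

$$
\mu_Q:=E(R_Q|X_1,\dots,X_n).
$$

Given the design, the $R_Q$ are independent, with $|\mu_Q|\le C$, $ER_Q^2=E\epsilon^2+\mu_Q^2$ and $ER_Q^4\le C$. The statistic therefore has conditional variance at most $C/N_J$ and conditional mean

$$
(5.5)\qquad N_I^{-1}\sum_Q I_Q\mu_Q^2-N_J^{-1}\sum_Q J_Q\mu_Q^2 .
$$

Under $H_0$, this mean is at most $Cb^2$. Chebyshev's inequality proves the level statement.

Now assume (3.1). Apply (5.2) twice, with side $\ell$. With probability at least $1-\beta/2$, the full cubes make up at least half of all cubes and carry at least half of $\|\Delta\|^2$. Condition on such an allocation, and put $\vartheta=(\delta/\ell)^p$. For a full cube,

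$$
EI_Q\asymp\vartheta,\qquad EJ_Q\asymp\vartheta h^q .
$$

The indicator $I_Q$ and the weights $\lambda_j$ depend only on the $z$-coordinates. Conditioning on all covariates except $W'$ and using (5.1), we obtain

$$
E\,I_Q\mu_Q^2\ge c\,\vartheta\,\ell^{-p}\int_{Q\times[0,1]^q}\Delta^2 .
$$

If $J_Q=1$, then $X'$ and $X''$ share a cube of side $h$. In that case $|\mu_Q|\le C\{o_h(X')+(\delta/\ell)\sum_j|\Delta(X_j)|+b\}$, so

$$
E\,J_Q\mu_Q^2\le C\vartheta h^q\ell^{-p}\int_{Q\times[0,1]^q}\{o_h^2+(\delta/\ell)^2\Delta^2+b^2\}.
$$

Each of $N_I$, $N_J$ and $\sum I_Q\mu_Q^2$ is a sum of independent variables with values in $[0,C]$. Its variance is thus at most $C$ times its mean. Since $\|\Delta\|\le2L$, condition (3.1) makes all three means as large as we wish when $C_3$ is large. Each sum is then within a factor two of its mean, except with probability $\beta/12$. Markov's inequality bounds $\sum J_Q\mu_Q^2$ by $12/\beta$ times its mean, with the same exceptional probability.

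Outside these four events, $N_J\ge cN/N_0$, and (5.5) is at least

$$
c\|\Delta\|^2-C\beta^{-1}\{\|o_h\|^2+(\delta/\ell)^2\|\Delta\|^2+b^2\}.
$$

By Lemma 5.1 and (3.1), this exceeds $c\|\Delta\|^2/2$ for suitable $c_3,C_3$. A final application of Chebyshev's inequality, with exceptional probability $\beta/6$, proves the result. ∎

5.4. *Gaussian alternatives and the lower bound in Theorem 3.3(i).* Rescale $Y$ so that $\sigma=2$. All centered Gaussian errors with variance in $[1,2]$ are then admissible.

For an $n\times n$ matrix $B$, put $\mathcal D_B=\frac12\sum_{i,j}B_{ij}\partial_{y_i}\partial_{y_j}$. If $\varphi$ is a Gaussian density on $\mathbb R^n$ with covariance $\Sigma\succeq I$, then

$$
(5.6)\qquad \|\mathcal D_B\varphi\|_1\le\|B\|_F,\qquad \|\partial_u^j\varphi\|_1\le C_j|u|^j .
$$

For the first bound we may take $B$ symmetric. Then $\mathcal D_B\varphi/\varphi$ is a centered Gaussian quadratic form with variance $\frac12\|\Sigma^{-1/2}B\Sigma^{-1/2}\|_F^2$. The second bound reduces to one dimension. We also use the heat equation $\partial_t\varphi_{\Sigma_t}=\mathcal D_{\dot\Sigma_t}\varphi_{\Sigma_t}$, where $\varphi_\Sigma$ is the $N(0,\Sigma)$ density.

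Choose a smooth $\psi\ge0$, supported in $(-1,1)$, with $\sum_{j\in\mathbb Z}\psi(t-j)^2=1$. For $j\in\mathbb Z^d$, let $\psi_j(x)=\prod_l\psi(x_l/h-j_l)$, and define

$$
F=\sum_j\xi_j\psi_j,\qquad \xi_j\overset{iid}{\sim}N(0,1),\qquad\Gamma(x,x')=\sum_j\psi_j(x)\psi_j(x'),\qquad v=c_0^2h^{2s}.
$$

Here $c_0\le1$ is a small constant. We have $0\le\Gamma\le1$ and $\Gamma(x,x)=1$, and $\Gamma(x,x')=0$ if $|x-x'|_\infty\ge2h$. We also write $\Gamma$ for the matrix $(\Gamma(x_i,x_j))_{i,j\le n}$.

LEMMA 5.2. *Let $h\to0$, with either $h\le n^{-2/(4s+d)}$ or $nh^d\le1$. Let $P_0$ be a mixture of null distributions. Let $P_1$ be a mixture in which $f=g+\sqrt vF$, where $g\in H^s(L/2)$ depends only on $z$. Assume that the design and errors are admissible, the errors are Gaussian with variance at least one, and $F$ is independent of the other parameters. If $c_0$ is small enough and $\limsup\mathrm{TV}(P_0,P_1)<1-\alpha-\beta$, then $\rho_n^*\ge\sqrt{v/2}$ for large $n$.*

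*Proof.* Replace the $\xi_j$, one at a time, by finitely supported variables sharing their first $K$ moments. Such variables are provided by Gauss–Hermite quadrature. Let $n_j$ count the observations in the support of $\psi_j$. By Taylor's formula and (5.6), the total change in $P_1$ is at most

$$
C\sum_jE(vn_j)^{(K+1)/2}\le Ch^{-d}\{v(1+nh^d)\}^{(K+1)/2}.
$$

Our hypothesis gives $v(1+nh^d)\le2h^{\min(2s,d/2)}$. The change therefore tends to zero for a fixed $K\ge4$ depending only on $s$ and $d$.

With these bounded coefficients, $\sqrt vF\in H^s(L/2)$ if $c_0$ is small. Moreover, $E\|F\|^2=1$, $\mathrm{Var}\|F\|^2\le Ch^d$ and $E\|\bar F\|^2\le Ch^q$. Hence $\|\Delta\|^2=v(\|F\|^2-\|\bar F\|^2)\ge v/2$ with probability tending to one. The sum of the two errors of any test is consequently at least $1-\mathrm{TV}(P_0,P_1)-o(1)$. ∎

Fix any admissible design density. Given the design, let the responses have law $N(0,\Sigma_t)$, where

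$$
(5.7)\qquad \Sigma_t=\{1+(1-t)v\}I+tv\Gamma,\qquad 0\le t\le1 .
$$

At $t=0$ this is a null model with error variance $1+v$. At $t=1$ it is the model $f=\sqrt vF$ with error variance one. By (5.6), their total variation distance is at most

$$
v\,E\|\Gamma-I\|_F\le Cvnh^{d/2}.
$$

Take $h=cn^{-2/(4s+d)}$ with $c$ small. Lemma 5.2 gives $\rho_n^*\ge c'n^{-e_0}$ for all $s,p,q$, even if the design density is known. ∎

5.5. *Proof of the lower bound in Theorem 3.3(ii).* We follow the path (5.7) while also changing the prior on the design and on a function of $z$. This second change will cancel most of the derivative of the likelihood.

Fix $\eta>e_1/s$ and let $h=n^{-\eta}$. Since $p>4s+q$, we have $\eta>1/p$. For a small $\gamma>0$, put

$$
\ell=1/\lceil n^{(1+\gamma)/p}\rceil,\qquad R=\lfloor\log_2\{n^{-\gamma}(\ell/h)^s\}\rfloor .
$$

If $\gamma$ is small and $n$ is large, then $4h\le\ell$ and $1\le R\le C\log n$. Fix an integer $D\ge3$ so large that

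$$
(5.8)\qquad \ell^{-p}(n^{-\gamma D}+\ell^{sD})\to0 .
$$

Constants may now depend on $\eta$, $\gamma$ and $D$.

*Step 1: Representing functions of the sample by designs.* For a function $G$ on $\mathcal X^j$, let $\|G\|_\otimes$ be the infimum of the total variation norms of signed measures $\nu$ such that

$$
G(x_1,\dots,x_j)=\int u_1(x_1)\cdots u_j(x_j)\,d\nu(u_1,\dots,u_j),\qquad |u_i|\le1 .
$$

This norm is subadditive and submultiplicative, and it dominates the supremum norm. All families of functions below are measurably parametrized by finite unions of Euclidean sets.

LEMMA 5.3. *Let $G_j$ be symmetric functions on $\mathcal X^j$ with $\|G_j\|_\otimes\le K$ for $0\le j\le D$, and let $a_0\in(0,1)$. There is a signed measure $\nu$ on functions $a:\mathcal X\to[1-a_0,1+a_0]$ such that $\|\nu\|\le C(D,a_0)K$ and*

$$
\int\prod_{i=1}^ja(x_i)\,d\nu(a)=G_j(x_1,\dots,x_j)\qquad\text{for all }0\le j\le D .
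$$

*Proof.* For $j\ge1$, the symmetrization of $u_1\otimes\cdots\otimes u_j$ equals

$$
\frac{j^j}{2^jj!}\sum_{e\in\{\pm1\}^j}e_1\cdots e_j\Big(j^{-1}\sum_ie_iu_i\Big)^{\otimes j}.
$$

By linearity, it suffices to treat the case $G_{j_0}=u^{\otimes j_0}$ with $|u|\le1$, all other $G_j$ being zero. For $j\le D$, consider the polynomial $\prod_{i\le j}(t_1+t_2u(x_i))$ in $(t_1,t_2)$. Its coefficient of $t_1^0t_2^{j_0}$ is exactly $G_j$. By Lagrange interpolation, this coefficient is a fixed linear combination of the values of the polynomial on a $(D+1)\times(D+1)$ grid in $\{|t_1-1|+|t_2|\le a_0\}$. Take $a=t_1+t_2u$ at these grid points. ∎

*Step 2: Interpolation.* Partition $[0,1]^p$ into cubes $Q$ of side $\ell$, and let $Q^*$ be the concentric cube of side $3\ell$. Write $\zeta=(z-z_Q)/\ell$, where $z_Q$ is the center. Let $\chi$ be a fixed smooth function of $\zeta$, supported inside $Q^*$ and equal to one on the concentric cube of side $2\ell$. Put $S=S_Q=\{i:z_i\in Q^*\}$. We may assume that the $z_i$ are distinct.

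Choose a smooth $\theta\ge0$, compactly supported in $\mathbb R^p\setminus\{0\}$, such that $\sum_{r\ge0}\theta(2^ru)=1$ for $0<|u|\le3\sqrt p$. When $|S|\le D$ and $i\in S$, define

$$
\Theta_i=\sum_{\sum_lr_l\le R}\ \prod_{l\in S\setminus\{i\}}\theta\big(2^{r_l}(\zeta_i-\zeta_l)\big),
$$

$$
\Lambda_i(z)=\Theta_i\,\chi(\zeta)\prod_{l\in S\setminus\{i\}}\Big(1+\frac{\langle\zeta-\zeta_i,\zeta_i-\zeta_l\rangle}{|\zeta_i-\zeta_l|^2}\Big).
$$

The sum runs over nonnegative integers $r_l$, $l\in S\setminus\{i\}$. We have $0\le\Theta_i\le1$ and

$$
(5.9)\qquad \Lambda_i(z_l)=\Theta_i\,\chi(\zeta_i)\,1\{l=i\}\qquad\text{for every }l\le n .
$$

If $\Theta_i<1$, then $\prod_l|\zeta_i-\zeta_l|\le C2^{-R}$. Therefore

$$
(5.10)\qquad 1-\Theta_i\le C\,2^{-(p-\gamma)R}\prod_{l\in S\setminus\{i\}}|\zeta_i-\zeta_l|^{-(p-\gamma)} .
$$

Define the matrices

$$
\Gamma^Q_{ij}=1\{z_i\in Q,\ i\ne j\}\,\Gamma(x_i,x_j),\qquad B^Q_{ij}=\Gamma^Q_{ij}\Theta_i\Theta_j .
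$$

Then $\sum_Q\Gamma^Q=\Gamma-I$. A nonzero entry $\Gamma^Q_{ij}$ forces $i,j\in S$ and $\chi(\zeta_i)=\chi(\zeta_j)=1$. Let $\mathcal G$ be the finite set of products of $\chi$ with monomials in $\zeta$ of degree less than $D$, and expand

$$
(5.11)\qquad \sum_{i,j\in S}\Gamma^Q_{ij}\Lambda_i(z)\Lambda_j(z')=\sum_{g,g'\in\mathcal G}G^{gg'}(x_S)\,g(z)g'(z').
$$

By (5.9), the left side equals $B^Q_{ll'}$ at $(z_l,z_{l'})$. The coefficients $G^{gg'}$ are symmetric in the points $x_S$. For each value of $|S|\le D$, they satisfy

$$
(5.12)\qquad \|G^{gg'}\|_\otimes\le CR^{2D}4^R .
$$

To see this, write $\Gamma(x,x')=EF(x)F(x')$ with Rademacher coefficients in $F$. This gives $\|\Gamma\|_\otimes\le2^d$. Next, for any smooth compactly supported $\omega$, Fourier inversion gives

$$
\|\omega(2^r(\zeta_i-\zeta_l))\|_\otimes\le C\|\hat\omega\|_1,
$$

uniformly in $r$. Apply this to $\theta(u)$ and to the coordinates of $\theta(u)u/|u|^2$. The factor with index $l$ in $\Lambda_i$, multiplied by its cutoff, then has coefficients of norm at most $C2^{r_l}$. There are at most $(R+1)^D$ multi-indices, each with $\sum r_l\le R$. Multiplying the bounds for $\Lambda_i$ and $\Lambda_j$ proves (5.12).

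*Step 3: Local perturbations.* A *jump* at $Q$ is a pair $(a,g)$. Here $a$ takes values in $[1-a_0,1+a_0]$ and equals one outside $Q^*\times[0,1]^q$, while $g$ is a function of $z$ supported in $Q^*$.

Choose nodes $t_1,\dots,t_D\in[-1,1]$ and weights $w_l$ such that $\sum_lw_lP(t_l)=P''(0)$ for all polynomials $P$ of degree less than $D$. Put $A=c_1\ell^s$. Let $\nu^{gg'}$ be the measure that Lemma 5.3 associates with $G^{gg'}$, with $\mathcal X=(Q^*\cap[0,1]^p)\times[0,1]^q$. Define a signed measure on jumps by

$$
\nu_Q=\frac{v}{8A^2}\sum_{g,g'\in\mathcal G}\sum_{l}w_l\;\nu^{gg'}\otimes\big(\delta_{t_lA(g+g')}-\delta_{t_lA(g-g')}\big).
$$

By (5.12) and the choice of $R$, for large $n$,

$$
(5.13)\qquad \|\nu_Q\|\le Cv\ell^{-2s}R^{2D}4^R\le n^{-\gamma}.
$$

For a Gaussian density $\varphi$ with covariance at least $I$, set

$$
\mathcal J_Q\varphi(y)=\int\prod_{i\in S}a(x_i)\ \varphi\big(y-(g(z_i))_{i\le n}\big)\,d\nu_Q(a,g).
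$$

We always have $\|\mathcal J_Q\varphi\|_1\le2^{|S|}$. If $|S|\le D$, Lemma 5.3 replaces the integral over $a$ by $G^{gg'}(x_S)$. Now use Taylor's formula, (5.6), (5.11) and the identity $4\partial_g\partial_{g'}=\partial^2_{g+g'}-\partial^2_{g-g'}$, where functions are identified with their vectors of values. The result is

$$
(5.14)\qquad \|\mathcal J_Q\varphi-v\mathcal D_{B^Q}\varphi\|_1\le C\ell^{sD}\qquad\text{if }|S|\le D .
$$

*Step 4: A path of priors.* A configuration $\omega$ consists of $N_Q\le D$ jumps at each cube $Q$. Let $a_\omega$ be the product of all their first components and $g_\omega$ the sum of all their second components. The cubes $Q^*$ have bounded overlap. We can thus fix $a_0$ and $c_1$, independently of $n$, so that for every $\omega$,

$$
\kappa^{-1/2}\le a_\omega\le\kappa^{1/2},\qquad g_\omega\in H^s(L/2).
$$

In particular, $\pi_\omega=a_\omega/\int a_\omega$ satisfies A1.

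With the Jordan decomposition $\nu_Q=\nu_Q^+-\nu_Q^-$, define the positive measures

$$
\nu_{Q,t}=(1-t)\nu_Q^++t\nu_Q^-,\qquad \Pi_t=\bigotimes_Q\ \sum_{j=0}^D\frac{\nu_{Q,t}^{\otimes j}}{j!}.
$$

Write $\varphi_{t,\omega}(y)=\varphi_{\Sigma_t}\big(y-(g_\omega(z_i))_i\big)$, and put

$$
\mathcal L_t(x,y)=\int\prod_{i=1}^na_\omega(x_i)\ \varphi_{t,\omega}(y)\,d\Pi_t(\omega),\qquad
\mathcal Z_t=\int\Big(\int a_\omega\Big)^nd\Pi_t(\omega).
$$

Then $P_t=\mathcal L_t/\mathcal Z_t$ is a probability density. It describes the following experiment. First draw $\omega$ from the prior proportional to $(\int a_\omega)^n\,d\Pi_t$. Then draw $n$ independent covariates from $\pi_\omega$, and finally draw the responses from $\varphi_{t,\omega}$. Let $E_t$ denote expectation over $\omega$ and the covariates. The endpoints $P_0$ and $P_1$ have the form required by Lemma 5.2.

Since $\partial_t\nu_{Q,t}=-\nu_Q$, differentiating $\Pi_t$ adds one jump, with measure $-\nu_Q$, at a cube having fewer than $D$ jumps. Together with the heat equation, this gives

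$$
\partial_t\mathcal L_t=\int\prod_ia_\omega(x_i)\sum_Q\Big[v\mathcal D_{\Gamma^Q}-1\{N_Q<D\}\mathcal J_Q\Big]\varphi_{t,\omega}\ d\Pi_t .
$$

Because $|\partial_t\mathcal Z_t|\le\|\partial_t\mathcal L_t\|_1$, it follows that

$$
(5.15)\qquad \|\partial_tP_t\|_1\le2E_t\Big\|\sum_Q\big[v\mathcal D_{\Gamma^Q}-1\{N_Q<D\}\mathcal J_Q\big]\varphi_{t,\omega}\Big\|_{L^1(dy)} .
$$

*Step 5: Exceptional cubes.* Call $Q$ exceptional if $|S_Q|>D$ or $N_Q=D$. Its term in (5.15) has norm at most $2\cdot2^{|S_Q|}$. Given $\omega$, the count $|S_Q|$ is binomial with mean at most $Cn\ell^p\le Cn^{-\gamma}$. Hence

$$
E(2^{|S_Q|}|\omega)\le C,\qquad E(2^{|S_Q|}1\{|S_Q|>D\}|\omega)\le Cn^{-\gamma D}.
$$

Deleting all jumps at $Q$ changes $(\int a_\omega)^n$ by a factor at most $(1+C\ell^p)^n\le C$. Comparing with configurations that have $N_Q=0$, and using (5.13), we find that $N_Q=D$ has prior probability at most $Cn^{-\gamma D}$. By (5.8), the exceptional cubes contribute $o(1)$ to (5.15), uniformly in $t$.

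For the remaining cubes, apply (5.14) and (5.8), and then apply (5.6) to the sum. The matrices $\Gamma^Q-B^Q$ occupy disjoint sets of rows, so

$$
(5.16)\qquad \|\partial_tP_t\|_1\le2v\Big(E_t\sum_{Q:|S_Q|\le D}\|\Gamma^Q-B^Q\|_F^2\Big)^{1/2}+o(1).
$$

*Step 6: The remaining term.* We have

$$
(\Gamma^Q_{ij}-B^Q_{ij})^2\le\Gamma^Q_{ij}\{(1-\Theta_i)+(1-\Theta_j)\}.
$$

Fix $\omega$ and $i\neq j$, let $Q$ be the cube containing $z_i$, and use (5.10). The singularity $|u|^{-(p-\gamma)}$ is locally integrable in $\mathbb R^p$. Integration over each $x_l$ with $l\ne i,j$ therefore contributes a factor at most $1+C\ell^p$, and the product of these factors is bounded. Integration over $x_j$ contributes at most $C\ell^ph^q$, since $\Gamma$ restricts $w_j$ to a cube of side $4h$.

Summing over $i\neq j$, the square of the first term on the right of (5.16) is at most

$$
Cv^2n^2\ell^ph^q\,2^{-(p-\gamma)R}\le C\,n^{\,1+s-\eta(4s+sp+q)+O(\gamma)} .
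$$

The exponent is negative for small $\gamma$, because $\eta>e_1/s$. Thus $\mathrm{TV}(P_0,P_1)\to0$. Since $nh^d\le1$, Lemma 5.2 yields $\rho_n^*\ge cn^{-s\eta}$. Finally, $s\eta$ can be taken arbitrarily close to $e_1$. ∎

5.6. *Proofs for Section 4.*

*Proof of Theorem 4.1.* The upper bound for $d\le4s$ follows from Theorem 3.1. In the other cases, reject when $N_I\ge1$ and

$$
N_I^{-1}\sum_Q I_QR_Q^2-\tau^2>C\{b^2+(\alpha N_I)^{-1/2}\}.
$$

Section 5.3, with the terms involving $J_Q$ deleted, gives squared separation $C\{b^2+(n\vartheta)^{-1/2}\}$ for any dyadic $\delta\le\ell$. Take $\delta=\ell$ if $p\le4s$. If $p>4s$, take $\delta\asymp\ell(h/\ell)^m$ with $h=n^{-(1+m)/(4s+mp)}$.

For the lower bounds, rescale so that $\tau=1$. There are three cases.

(a) Let $p\le4s$. Use $\Sigma_t=I+tv\Gamma$ in Section 5.4. The total variation distance is at most $Cv(\sqrt n+nh^{d/2})$. Take $h=c\min\{n^{-2/(4s+d)},n^{-1/(4s)}\}$.

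(b) Let $p>4s$ and $s\le1$. Let $\Gamma_0$ be the analogue of $\Gamma$ in the variable $z$ alone, and use $\Sigma_t=I+v\{(1-t)\Gamma_0+t\Gamma\}$. The diagonal is constant in $t$, so the distance is at most $Cvnh^{p/2}$. Take $h=cn^{-2/(4s+p)}$. Since $nh^p\le1$, the replacement argument of Lemma 5.2 also makes the null field belong to $H^s(L)$.

(c) Let $p>4s$ and $s>1$. Use $\Sigma_t=I+tv\Gamma$ in Section 5.5, and include the diagonal in $\Gamma^Q$. Take $\eta>(1+s)/(4s+sp)$, which again exceeds $1/p$. Steps 1–5 are unchanged. By (5.10), the diagonal adds at most $Cn2^{-(p-\gamma)R}$ to the expectation in (5.16), and this also bounds the off-diagonal part. The squared bound is now $Cn^{1+s-\eta(4s+sp)+O(\gamma)}$, which tends to zero for small $\gamma$. ∎

*Proof of Theorem 4.2.* The first claim follows from Theorem 3.1 and Section 5.4. For the second, fix $\eta>3/(4s+2p+q)$, which exceeds $1/p$. Take $h=n^{-\eta}$ and $\ell\asymp n^\gamma h$, with $1/\ell$ an integer and $\gamma$ small. We modify the jumps of Section 5.5 by allowing them to add $tA^2\chi^2$ to the error variance, with $t\in[0,1]$. For large $n$, all resulting errors satisfy A2′.

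When $|S|=2$, label the two points $1,2$ and put $G=\Gamma^Q_{12}+\Gamma^Q_{21}$. For the other values of $|S|\le D$, put $G=0$. Then $\|G\|_\otimes\le C$. With $B^Q=\Gamma^Q1\{|S|=2\}$, we have

$$
\mathcal D_{B^Q}=\frac G4\Big(\partial_\chi^2-\sum_i\chi(\zeta_i)^2\partial_{y_i}^2\Big).
$$

Represent $G$ by Lemma 5.3. Approximate the first derivative operator in parentheses by the mean jumps of Step 3. Approximate the second by variance jumps, using $D$ nodes in $[0,1]$ and weights that recover $P'(0)$ for polynomials of degree less than $D$. By the heat equation, the latter approximation has remainder $O(A^{2D})$ in $L^1$ before normalization by $A^2$.

We obtain (5.14), with $\|\nu_Q\|\le Cv\ell^{-2s}\le Cn^{-2s\gamma}$. Both $\|\nu_Q\|$ and $n\ell^p$ are bounded by negative powers of $n$, so Steps 4 and 5 apply for large $D$. A pair now contributes to (5.16) only if a third observation falls in $Q^*$. The squared bound is therefore

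$$
Cv^2n^2h^d\cdot n\ell^p\le Cn^{3-\eta(4s+2p+q)+p\gamma},
$$

which tends to zero for small $\gamma$. Lemma 5.2 completes the proof. ∎

*Proof of Theorem 4.3.* The lower bound was proved in Section 5.4. For the upper bound, let $\mathcal V$ be the space of functions $u$ that are constant on cubes of side $h$ in $[0,1]^d$ and satisfy $\int u(z,w)\,dw=0$. Define $\xi_i\in\mathcal V$ by

$$
\langle\xi_i,u\rangle=Y_i\,u(X_i)/\pi(W_i|Z_i).
$$

Its covariance is at most $CI$. Its mean $\mu$ satisfies $\langle\mu,u\rangle=\int\Delta\,u\,\pi_Z$, where $\pi_Z$ is the density of $Z$. Thus $\mu=0$ under $H_0$.

In general, take $u$ to be the cubewise average of $\Delta$. Then $|\mu|\ge\kappa^{-1}\|u\|-\kappa\|o_h\|$, and Lemma 5.1 gives $|\mu|\ge c\|\Delta\|-Ch^s$. Use as the statistic the inner product of the averages of $\xi_i$ over two disjoint sets of $\lfloor n/2\rfloor$ observations. Since $\dim\mathcal V\le h^{-d}$, (5.3) gives (5.4) with $\bar T=|\mu|^2$, and no restriction on $nh^p$ is needed. Take $h\asymp n^{-2/(4s+d)}$. ∎
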